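# A short proof of Baranov's ordering theorem for rank one perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov proved that, for a large class of rank one perturbations of compact normal operators, the invariant subspaces with a given spectral part are totally ordered by inclusion. We prove this in all his cases, under weaker hypotheses, directly from the resolvent identity. The proof uses no functional model and no de Branges theory, and quotes only textbook analysis.

## 1. The theorem

Let $A$ be a compact normal operator with trivial kernel on a Hilbert space $H$. Write $Ae_n=s_ne_n$ in an orthonormal basis, and put $t_n=1/s_n$ and $T=\{t_n\}$. For $a,b\in H$ let
$$L=A+\langle\,\cdot\,,b\rangle a .$$
A *root vector* of $L$ is an element of some $\ker(L-sI)^m$. The operator is *complete* if its root vectors span a dense set. All subspaces are closed.

**Theorem 1.** *Suppose that $L$ or $L^*$ is complete, and that one of the following holds:*

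- **(R)** *$T\subset\mathbb R$, that is, $A$ is selfadjoint;*
- **(Z)** *some nonzero entire function of zero exponential type vanishes on $T$;*
- **(Π)** *$T$ lies in a strip and has finite convergence exponent;*
- **(A)** *$T$ lies in an angle of size $\pi\gamma$, $0<\gamma<1$, and has convergence exponent less than $1/\gamma$.*

*If two $L$-invariant subspaces $\mathcal M_1,\mathcal M_2$ contain the same root vectors for nonzero eigenvalues, then $\mathcal M_1\subset\mathcal M_2$ or $\mathcal M_2\subset\mathcal M_1$.*

This contains Baranov's Ordering Theorem [4, Theorems 2.7 and 2.8]. There, subspaces have a *common spectral part* if they lie between $\overline{\operatorname{span}}\{v_n:n\in N_1\}$ and $\{v_n^*:n\notin N_1\}^\perp$, where $(v_n)$ and $(v_n^*)$ are the biorthogonal root systems of $L$ and $L^*$. A finite combination of the $v_n$ lies in such a subspace exactly when it involves only indices from $N_1$, so our hypothesis holds.

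### Previous work

The only proof I know is that of [4], which adapts de Branges' proof of his own ordering theorem [6, Theorem 35]. It realizes $L$ in a Cauchy–de Branges space, proves that nearly invariant subspaces are division invariant, and builds two entire functions from divided differences. It then uses:

- Krein's theorem and the Krein-type theorems of Abakumov, Baranov and Belov [1];
- Heins' theorem [8], [6, Lemma 8], that if $f,g$ have zero exponential type and $\min(|f|,|g|)$ is bounded, then one of them is constant;
- estimates for planar Cauchy transforms outside exceptional sets;
- Borichev's Liouville theorem for functions bounded outside a set of zero density.

Two parts of this scheme were later improved. Aleman, Baranov, Belov and Hedenmalm [2] streamlined it for Fock-type spaces, using a version of Heins' theorem with an exceptional set. Khabibullin found an elementary proof of Borichev's theorem (see [5]).

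### What is new

1. The two entire functions are simply matrix elements of the resolvent, and the inequality between them is linear algebra. The model and the theory of nearly invariant subspaces are not needed.
2. One area count gives the contradiction in all four cases. It replaces Heins' theorem, Borichev's theorem and the Cauchy transform asymptotics.
3. We do not assume that $A$ has simple spectrum, that $b$ is cyclic, or that both $L$ and $L^*$ are complete.

The analytic ideas are classical, and we prove the statements we use. Lemma 2 is an instance of Carleman's method [7] (compare Arima [3]), which also underlies Heins' theorem. Section 4 follows the strategy of Krein's theorem and of [1]. Making a resolvent matrix element entire by orthogonality to root vectors goes back to Keldysh.

The proof occupies Sections 2–4. Section 5 gives by-products, including an improvement of the defect bound $(N+1)^2$ in [4, Theorem 2.4] to $N+1$.

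### Notation and textbook facts

Write $M(r,f)=\max_{|z|\le r}|f(z)|$. *Zero type* means $\log^+M(r,f)=o(r)$. Area measure is denoted by $m$.

We use Blaschke factorization and the Herglotz representation in a half-plane, and the following standard facts (see [9]).

- *Phragmén–Lindelöf.* A function analytic and of order at most $\rho$ in a closed sector of opening less than $\pi/\rho$ is bounded by its supremum on the sides. This includes functions of polynomial growth in a half-plane.
- The order of a canonical product equals the convergence exponent of its zeros.
- If $F$, $G\not\equiv0$ and $F/G$ are entire, then by the Poisson–Jensen formula
$$\log^+M(r,F/G)\le3\log^+M(2r,F)+3\log^+M(2r,G)+O(1).\tag{1}$$

## 2. Two area estimates

Put $d\lambda=dm(z)/(2\pi|z|^2)$ and $\lambda_r(S)=\lambda(S\cap\{1<|z|<r\})$, so that $\lambda_r(\mathbb C)=\log r$. The first lemma says that a nonconstant function of zero type is large on more than half of the plane.

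**Lemma 2.** *If $f$ is a nonconstant entire function of zero type, then*
$$\lambda_r\{|f|>1\}-\tfrac12\log r\to+\infty\qquad(r\to\infty).$$

*Proof.* Let $\chi(s)=\int_0^se^{-1/\sigma}d\sigma$ for $s>0$, and $\chi(s)=0$ otherwise. This function is smooth and convex. Hence
$$u(t,\theta)=\chi\big(\log|f(e^{t+i\theta})|\big)$$
is smooth and nonnegative, with $u_{tt}+u_{\theta\theta}\ge0$. Norms below are in $L^2(d\theta)$, for fixed $t$.

Let $\ell=\ell(t)$ be the fraction of the circle on which $u>0$, that is, on which $|f|>1$. Then
$$\|u_\theta\|\ge2(1-\ell)\|u\|.$$
This is trivial if $\ell$ is $0$ or $1$. Otherwise $\{u>0\}$ consists of arcs of length at most $2\pi\ell$, at whose ends $u$ vanishes. Wirtinger's inequality gives $\|u_\theta\|\ge\|u\|/(2\ell)$, and $1/(2\ell)\ge2(1-\ell)$.

Put $J(t)=\int uu_t\,d\theta=\frac12\frac{d}{dt}\|u\|^2$. Using $u_{tt}\ge-u_{\theta\theta}$ and integrating by parts,
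$$J'\ge\|u_t\|^2+\|u_\theta\|^2\ge2\|u_t\|\,\|u_\theta\|\ge4(1-\ell)J.$$
We have $J(-\infty)=0$, and $u$ is nonconstant by Liouville's theorem. So the first inequality shows that $J$ is nondecreasing and eventually positive. Thus for some $c>0$ and all large $t$,
$$c\exp\Big(4\int_0^t(1-\ell)\Big)\le J(t)\le\int_t^{t+1}J\le\tfrac12\|u(t+1,\cdot)\|^2=o(e^{2t}).$$
Taking logarithms gives $\int_0^t\ell-t/2\to+\infty$, which is the claim with $r=e^t$. ∎

**Lemma 3.** *Let $k(z)=\sum\alpha_n/|1-zs_n|$, where $\alpha_n\ge0$ and $\sum\alpha_n<\infty$. Then*
$$\lambda_r\{k>1\}=o(\log r),\qquad\lambda_r\{k+2>|z|\}=O(1).$$

*Proof.* The function $\varphi(s)=\int_{1<|z|<2}|1-sz|^{-1}d\lambda(z)$ is bounded for $|s|\le1/4$. It is at most $C/|s|$ for all $s\neq0$, since $1/|z|$ is locally integrable. By dominated convergence,
$$\varepsilon_j:=\int_{2^j<|z|<2^{j+1}}k\,d\lambda=\sum_n\alpha_n\varphi(2^js_n)\to0 .$$
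By Chebyshev's inequality, the two sets meet the $j$-th annulus in $\lambda$-measure at most $\varepsilon_j$ and $2^{-j}(\varepsilon_j+2)$ respectively. Sum over $0\le j\le\log_2r$. ∎

## 3. Proof of Theorem 1

Since $L$ and $A$ are compact, the functions
$$R(z)=(I-zL)^{-1},\qquad R_0(z)=(I-zA)^{-1}$$
are meromorphic in $\mathbb C$. From $(I-zA)R(z)=I+z(L-A)R(z)$ we get
$$R(z)x=R_0(z)x+z\langle R(z)x,b\rangle R_0(z)a.\tag{2}$$

Completeness and the conditions on $T$ are used only in the following statement, which is proved in Section 4.

**Proposition 4.** *Under the hypotheses of Theorem 1, if $x,y\in H$ and $f(z)=\langle R(z)x,y\rangle$ is entire, then $f$ has zero type.*

Suppose that neither of $\mathcal M_1,\mathcal M_2$ contains the other. Choose
$$x_1\in\mathcal M_1,\quad y_1\perp\mathcal M_2,\qquad x_2\in\mathcal M_2,\quad y_2\perp\mathcal M_1$$
with $\langle x_j,y_j\rangle=2$. Put $f_j(z)=\langle R(z)x_j,y_j\rangle$, so that $f_j(0)=2$.

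By the Neumann series near $0$ and analytic continuation, $R(z)\mathcal M_j\subset\mathcal M_j$. In particular,
$$\langle R(z)x_1,y_2\rangle=\langle R(z)x_2,y_1\rangle=0.\tag{3}$$

**The functions $f_j$ are entire.** Let $\sum_{i=1}^{n}v_i(z-z_0)^{-i}$ be the principal part of $R(z)x_1$ at a pole $z_0$. Each $v_i$ lies in $\mathcal M_1$. The identity $(I-zL)R(z)x_1=x_1$ gives $(I-z_0L)v_i=Lv_{i+1}$, with $v_{n+1}=0$. So the $v_i$ are root vectors for the eigenvalue $1/z_0$. They therefore lie in $\mathcal M_2$ and are orthogonal to $y_1$.

Thus $f_1$ is entire, and likewise $f_2$. By Proposition 4, both have zero type.

**They are rarely large together.** Fix $z$ which is not a pole of $R$ or $R_0$. Choose $w=\xi_1x_1+\xi_2x_2$ with $\max(|\xi_1|,|\xi_2|)=1$ and $\langle R(z)w,b\rangle=0$. By (2), $R(z)w=R_0(z)w$. By (3),
$$\xi_jf_j(z)=\langle R_0(z)w,y_j\rangle,\qquad j=1,2.$$
Taking the index with $|\xi_j|=1$, we obtain
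$$\min(|f_1(z)|,|f_2(z)|)\le\sum_{i,j}|\langle R_0(z)x_i,y_j\rangle|\le k(z),\tag{4}$$
where $k$ is as in Lemma 3, with $\alpha_n=\sum_{i,j}|\langle x_i,e_n\rangle\langle e_n,y_j\rangle|$.

**The contradiction.** Suppose first that neither $f_j$ is a polynomial. Then $g_j=(f_j-2)/z$ are nonconstant entire functions of zero type. By Lemma 2,
$$\lambda_r\{|g_1|>1,\ |g_2|>1\}\ge\lambda_r\{|g_1|>1\}+\lambda_r\{|g_2|>1\}-\log r\to\infty .$$
By (4), $k+2>|z|$ almost everywhere on this intersection. This contradicts Lemma 3.

Suppose now that one of them, say $f_1$, is a polynomial. Since $f_1(0)=2$, we have $|f_1|>1$ near infinity. Then (4) and Lemma 3 give $\lambda_r\{|f_2|>1\}=o(\log r)$. This is false if $f_2\equiv2$, and contradicts Lemma 2 otherwise. ∎

## 4. Proof of Proposition 4

We may assume that $L$ is complete. Otherwise we pass to $L^*$ and to $\overline{f(\bar z)}=\langle(I-zL^*)^{-1}y,x\rangle$. We may also assume $b\ne0$, since the zero perturbation can be written with $a=0$ and any $b$.

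Put
$$c_{x,y}(z)=\langle R_0(z)x,y\rangle=\langle x,y\rangle+z\sum_n\frac{\langle x,e_n\rangle\langle e_n,y\rangle}{t_n-z},\qquad\Delta=1-zc_{a,b}.$$
Then $\Delta(0)=1$. Pairing (2) with $b$ and with $y$ gives
$$\Delta\,\langle Rv,b\rangle=c_{v,b}\quad(v\in H),\qquad\Delta f=\Delta c_{x,y}+z\,c_{x,b}\,c_{a,y}.\tag{5}$$
A complex summable sequence is a linear combination of four nonnegative ones. So $\Delta$ and $\Delta f$ are polynomials in $z$ and finitely many functions
$$q_j(z)=\sum_n\frac{\alpha_{jn}}{t_n-z},\qquad\alpha_{jn}\ge0,\quad\sum_n\alpha_{jn}<\infty .$$
They have degree at most $3$ in $z$, and total degree at most $2$ in the $q_j$.

### Step 1. An a priori bound, and case (Z)

Let $E\not\equiv0$ be an entire function vanishing on $T$. Then $|E(z)/(z-t_n)|\le M(|z|+2,E)$. This is obvious if $|z-t_n|\ge1$, and otherwise follows from the maximum principle in the unit disc about $t_n$.

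So $Eq_j$ is entire and $M(r,Eq_j)\le CM(r+2,E)$. Applying (1) to $f=(E^2\Delta f)/(E^2\Delta)$ gives, for large $r$,
$$\log^+M(r,f)\le C\log^+M(2r+2,E)+C\log r .$$
This proves the proposition in case (Z). Taking for $E$ a canonical product, it also shows that the order of $f$ is at most the convergence exponent of $T$.

### Step 2. Half-planes

We claim that for every open half-plane $\Omega$ disjoint from $T$,
$$\int_{\Omega\cap\{|z|<r\}}\log^+|f|\,dm=o(r^3).\tag{6}$$
Multiplying $A$ and $L$ by a unimodular constant, we may assume $\Omega=\{\operatorname{Im}\zeta>0\}$, where $\zeta=z-id$ and $d\in\mathbb R$. Let $\Omega'=\{\operatorname{Im}\zeta\ge1\}$.

*A harmonic majorant.* In $\Omega$ the functions $\zeta$ and $q_j$ have nonnegative imaginary part, and $|w+i|\ge\max(1,|w|)$ whenever $\operatorname{Im}w\ge0$. Hence, for large $C$, the zero-free function
$$W=C(\zeta+i)^3\prod_j(q_j+i)^2$$
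satisfies $|\Delta|\le|W|$ and $|\Delta f|\le|W|$ in $\Omega$. It has polynomial growth in $\Omega'$, where the $q_j$ are bounded.

Let $B$ be the Blaschke product of $\Delta/W$ in $\Omega$. Since $f$ is analytic, $B$ also divides $\Delta f/W$. So both $\Delta/(WB)$ and $\Delta f/(WB)$ are bounded by $1$. Therefore $p=-\log|\Delta/(WB)|$ is a nonnegative harmonic function with $\log^+|f|\le p$. By Herglotz's theorem,
$$p=\tau\operatorname{Im}\zeta+\int_{\mathbb R}\frac{\operatorname{Im}\zeta}{|\zeta-t|^2}\,d\mu(t),\qquad\tau\ge0,\quad\mu\ge0,\quad\int\frac{d\mu(t)}{1+t^2}<\infty .$$
In particular, $|\Delta|\le|W|e^{-\tau\operatorname{Im}\zeta}$.

*Completeness forces $\tau=0$.* For $v\in H$, the function
$$\phi_v(z)=e^{-i\tau\zeta}c_{v,b}(z)/\zeta$$
is analytic in $\Omega$. On the line $\operatorname{Im}\zeta=1$ it satisfies $|\phi_v|\le C\|v\|$, with $C$ independent of $v$.

If $v$ is a finite sum of root vectors, it lies in a finite-dimensional invariant subspace, so $\langle Rv,b\rangle$ is rational. By (5) and the bound on $\Delta$, the function $\phi_v$ then has polynomial growth in $\Omega'$. By Phragmén–Lindelöf, $|\phi_v|\le C\|v\|$ throughout $\Omega'$.

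Such $v$ are dense, so this bound holds for every $v\in H$. Take $v=e_n$ with $\langle e_n,b\rangle\ne0$. Then $c_{v,b}=\langle e_n,b\rangle/(1-zs_n)$, and $\phi_v$ can be bounded only if $\tau=0$.

*Integration.* The kernel $\operatorname{Im}\zeta/|\zeta-t|^2$ is at most $1/|\zeta-t|$. It is also at most $4r/t^2$ when $|\zeta|<r$ and $|t|>2r$. So its integral over the half-disc $|\zeta|<r$ is at most $Cr^3/(r^2+t^2)$. Since $\int d\mu(t)/(r^2+t^2)\to0$, we obtain (6).

### Step 3. The remaining cases

In case (R), apply (6) to the upper and lower half-planes. By subharmonicity, for $|z|=r$,
$$\log^+|f(z)|\le\frac1{\pi r^2}\int_{|w|<2r}\log^+|f|\,dm=o(r).$$

In cases (Π) and (A), the complement of the closed strip or angle is a union of two open half-planes. Call a direction $\theta$ *good* if, for some $\delta>0$ and all large $r$, the disc $|z-re^{i\theta}|<\delta r$ lies in one of them. For a strip, all but two directions are good. For an angle, all directions outside a closed arc of length $\pi\gamma$ are good. By (6) and subharmonicity, $\log^+|f(re^{i\theta})|=o(r)$ in each good direction.

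By Step 1, $f$ has order at most some finite $\rho\ge1$, and in case (A) we can take $\rho<1/\gamma$. So finitely many good rays cut the plane into sectors of opening less than $\pi/\rho\le\pi$.

Let $\psi$ be the direction bisecting one such sector, and let $\varepsilon>0$. The function $f(z)\exp(-\varepsilon e^{-i\psi}z)$ is bounded on the sides of the sector, hence inside it by Phragmén–Lindelöf. Thus $|f(z)|\le C_\varepsilon e^{\varepsilon|z|}$ in the whole plane. ∎

This completes the proof of Theorem 1.

**Remark.** Completeness was not used in case (Z). It cannot be dropped in case (R). On $L^2(-1,1)$, the operator $x\mapsto i\int_0^tx(s)\,ds$ is a rank one perturbation of the selfadjoint operator with kernel $\frac i2\operatorname{sgn}(t-s)$. It has no eigenvalues, and both $L^2(-1,0)$ and $L^2(0,1)$ are invariant.

## 5. By-products

The same formulas give several other results of [4]. In this section $A$ has simple spectrum, $v_n=\langle v,e_n\rangle$ denotes the coordinates of a vector $v$, and $\mathcal E(\mathcal M)$ is the closed span of the root vectors in $\mathcal M$.

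### The moment theorems

**Theorem 5.** *Let $T$ have finite convergence exponent, and let $\sum|a_nb_n||t_n|^{N+1}<\infty$ for some integer $N\ge0$. Put $\kappa_0=1+\sum a_n\bar b_nt_n$, and $\kappa_j=\sum a_n\bar b_nt_n^{j+1}$ for $1\le j\le N$. Suppose that $\kappa_j=0$ for $j<N$ and $\kappa_N\ne0$. Then:*

1. *$\dim\mathcal M/\mathcal E(\mathcal M)\le N+1$ for every invariant subspace $\mathcal M$.*
2. *If $N=0$ and $a$ or $b$ lies in $AH$, then $\mathcal M=\mathcal E(\mathcal M)$ for every invariant $\mathcal M$.*
3. *$\dim\mathcal E(H)^\perp\le N$, and $L$ is complete if $\sum_{a_n\ne0}|t_nb_n|^2=\infty$.*

Part 1 improves the bound $(N+1)^2$ of [4, Theorem 2.4]. Part 2 gives [4, Theorem 2.3]. Part 3, applied to $L$ and $L^*$, gives [4, Theorem 2.1].

*Proof.* Write $g\rightsquigarrow0$ if $\lambda_r\{|g|>\varepsilon\}=o(\log r)$ for every $\varepsilon>0$. By Lemma 3, $c_{x,y}\rightsquigarrow0$. Expanding $z/(z-t_n)$ in powers of $t_n/z$, with remainder, also gives
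$$z^N\Delta-\kappa_N=-\sum_n\frac{a_n\bar b_nt_n^{N+1}}{1-zs_n}\rightsquigarrow0 .$$

For $K\ge1$, repeat the proof of Lemma 2 with the inequality $1/(2\ell)\ge2K(1-K\ell)$. It shows that $\lambda_r\{|g|>1\}-\frac1{2K}\log r\to\infty$ for nonconstant entire $g$ with $\log^+M(r,g)=o(r^K)$. So an entire function $g\rightsquigarrow0$ of finite order is zero. Subtracting a Taylor polynomial, we see that an entire $f$ of finite order with $z^{-j}f\rightsquigarrow0$ is a polynomial of degree less than $j$.

*Part 1.* Let $x\in\mathcal M$ and $y\perp\mathcal E(\mathcal M)$. Then $f=\langle Rx,y\rangle$ is entire as in Section 3, and has finite order by Step 1. By (5), $z^{-N-1}f\rightsquigarrow0$. So $\deg f\le N$, which means $L^{N+1}\mathcal M\subset\mathcal E(\mathcal M)$.

Polynomials have zero type, so Section 3 shows that the invariant subspaces between $\mathcal E(\mathcal M)$ and $\mathcal M$ form a chain. The operator induced on $\mathcal M/\mathcal E(\mathcal M)$ therefore has kernel of dimension at most one. Its $(N+1)$-st power is zero, which gives the bound.

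*Part 2.* If $a=Aa'$, then $zc_{a,y}=c_{a',y}-\langle a',y\rangle$. Now (5) gives $f\rightsquigarrow0$, so $f=0$. If $b\in AH=A^*H$, argue in the same way with $zc_{x,b}$.

*Part 3.* For $y\perp\mathcal E(H)$, the function $P_y=\langle Ra,y\rangle=c_{a,y}/\Delta$ is entire of finite order, and $z^{-N}P_y\rightsquigarrow0$. So it is a polynomial of degree less than $N$.

If $P_y=0$, then by (2) the entire function $\langle Re_n,y\rangle$ equals $\bar y_n/(1-zs_n)$ for each $n$, so $y=0$. This gives the dimension bound.

Finally, comparing residues in $c_{a,y}=P_y\Delta$ gives $|y_n|=|P_y(t_n)t_nb_n|$ whenever $a_n\ne0$. So $y\ne0$ forces $\sum_{a_n\ne0}|t_nb_n|^2<\infty$. ∎

### The functional model

The model [4, Theorem 2.9] was not needed above, but it can be recovered in a few lines. Suppose that all $b_n\ne0$, and put $\mu_n=|t_nb_n|^2$. Let $E$ be entire, with simple zeros exactly at $T$ and $E(0)=1$. Then $Ux=Ec_{x,b}$ is a unitary map of $H$ onto the Cauchy–de Branges space
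$$\mathcal H=\Big\{E(z)\sum_n\frac{\beta_n\mu_n^{1/2}}{z-t_n}:\beta\in\ell^2\Big\},$$
normed by $\|\beta\|_{\ell^2}$. We have $(Ux)(0)=\langle x,b\rangle$, and the identity $R_0=I+zR_0A$ gives
$$Ux=(Ux)(0)\,E+z\,UAx.\tag{7}$$
With $G=E-zUa$, it follows that
$$ULx=\frac{Ux-(Ux)(0)\,G}{z},$$
which is the model operator.

By (7), the functions $E-zUa$ with $a\in H$ are exactly the $G\in\mathcal H+z\mathcal H$ with $G(0)=1$. Every positive sequence with $\sum\mu_n|t_n|^{-2}<\infty$ arises from some $b$. This gives the converse part of the model theorem.
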